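\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{caption}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\area}{{\rm area}}

\title{Short Proofs for Anchored Rectangle and Square Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given $n$ points in the unit square, an \emph{anchored rectangle packing}
gives each point an empty axis-aligned rectangle with a corner at that point,
so that the rectangles stay in the square and do not overlap. Balas,
Dumitrescu, and T\'oth proved that area $7/12-O(1/n)$ can always be covered,
and asked for a short proof of the two-point lemma behind this theorem.
We give one: a fixed weighted average of two explicit packings has area at
least $7/12$. The theorem follows with its original error term and its
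$O(n\log n)$ running time. A separate short argument proves their lower bound
for anchored \emph{square} packings and raises it from $5/32$ to $1/6$.
\end{abstract}

\section{Introduction} \label{sec:intro}

Let $P$ be a set of $n\geq 1$ points in an axis-aligned rectangle $U$.
A rectangle is \emph{empty} if its interior misses $P$, and it is
\emph{anchored} at $p$ if $p$ is one of its corners. An \emph{anchored
rectangle packing} chooses for each $p\in P$ an empty axis-aligned rectangle
in $U$ anchored at $p$, such that the chosen rectangles have disjoint
interiors. If all of them are squares, it is an \emph{anchored square
packing}. The question is how much of $U=[0,1]^2$ can be covered no matter
where the points are.

Balas, Dumitrescu, and T\'oth~\cite{BDT} showed that the answer lies between
$7/12-O(1/n)$ and $2/3$ for rectangles, and between $5/32$ and $7/27$ for
squares. Their upper bounds take a few lines, whereas each lower bound needs
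an appendix of cases. For rectangles, the difficulty lies in a lemma about two
points, whose proof uses eight packings and six cases, with twenty branches in
all. The third open problem in~\cite{BDT} asks for a short proof of that
lemma. For squares, the proof inspects several dozen occupancy patterns of a
quadtree.

\paragraph{Contributions.} We prove both lower bounds from scratch.

(i) Section~\ref{sec:rect} contains a complete proof of the main theorem
of~\cite{BDT}, the $7/12$ bound. We pack the two points once by rows and once
by columns, and show that the two areas $H$ and $V$ always satisfy
$2H+V\geq 7/4$. This one inequality replaces the case analysis. The passage
from two points to $n$ points is the strip method of~\cite{BDT}, arranged here
so that odd and even $n$ are handled together.

\smallskip
(ii) Section~\ref{sec:sq}, which is independent of Section~\ref{sec:rect},
shows that anchored squares can always cover area $1/6>5/32$, again in
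$O(n\log n)$ time. In place of the quadtree we halve rectangles of aspect
ratio $\sqrt2$, so the induction has only two patterns to consider.

\paragraph{Motivation and related work.}
The subject goes back to a question of Freedman, in which $P$ contains the
origin and every anchor must be a lower-left corner. The conjectured answer
there is $1/2$. Dumitrescu and T\'oth~\cite{DT15} obtained the first constant,
$0.091$; Hoeksma and Maat~\cite{HM21} reached $0.1039$, and Damerius et
al.~\cite{DKKS21} reached $0.39$. When any corner may be the anchor, Akitaya et
al.~\cite{AJST18} proved that finding a square packing of maximum area is
NP-hard, and that the union of all empty anchored squares has area at least
$1/2$. Biedl et al.~\cite{BBMM19} computed optimal rectangle packings for
points on the boundary of $U$. We are not aware of any proof of the bounds
$7/12$ and $5/32$ other than those in~\cite{BDT}, nor of an earlier
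improvement of either.

\paragraph{Notation and conventions.}
All rectangles are closed and axis-aligned. As in~\cite{BDT}, rectangles of
area zero are allowed, and every point that a construction leaves unused
receives one. We often take interior-disjoint rectangles in $U$ and
\emph{assign} to them disjoint subsets of $P$. A rectangle is always assigned
all points in its interior, and possibly some points on its boundary. Packings
for the separate rectangles then combine into a packing for $P$. General
position is not assumed. Running times refer to the real RAM.

\section{Lower Bound for Anchored Rectangle Packings} \label{sec:rect}

We begin with the new proof of the two-point bound~\cite[Lemma~1]{BDT}.

\begin{lemma} \label{lem:two}
Let $p$ and $q$ be points in a rectangle $R$, with $p$ on a horizontal side
of $R$. Then $\{p,q\}$ has an anchored rectangle packing in $R$ of area at
least $\frac{7}{12}\,\area(R)$.
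\end{lemma}

\begin{proof}
We may assume that $\area(R)>0$ and, after scaling and reflecting, that
$R=[0,1]^2$, $p=(a,0)$, and $q=(a+b,y)$ with $b\geq 0$. Put $c=1-a-b$.
Consider the two packings in Fig.~\ref{fig:two}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=3.1]
\begin{scope}
  \filldraw[fill=black!25] (0.3,0) rectangle (1,0.6);
  \filldraw[fill=black!10] (0.45,0.6) rectangle (1,1);
  \draw[dashed] (0,0.6) -- (0.3,0.6);
  \draw[thick] (0,0) rectangle (1,1);
  \fill (0.3,0) circle (0.018) node[above left] {$p$};
  \fill (0.45,0.6) circle (0.018) node[above left] {$q$};
  \node[left] at (0,0.3) {$y$};
  \node[left] at (0,0.8) {$1-y$};
  \node[below] at (0.65,0) {$\alpha$};
  \node[above] at (0.725,1) {$\gamma$};
\end{scope}
\begin{scope}[shift={(1.5,0)}]
  \filldraw[fill=black!25] (0,0) rectangle (0.3,1);
  \filldraw[fill=black!10] (0.45,0) rectangle (1,0.6);
  \draw[dashed] (0.45,0.6) -- (0.45,1);
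  \draw[thick] (0,0) rectangle (1,1);
  \fill (0.3,0) circle (0.018) node[above left] {$p$};
  \fill (0.45,0.6) circle (0.018) node[above right] {$q$};
  \node[above] at (0.15,1) {$a$};
  \node[above] at (0.375,1) {$b$};
  \node[above] at (0.725,1) {$c$};
  \node[below] at (0.15,0) {$u$};
  \node[below] at (0.725,0) {$v$};
\end{scope}
\end{tikzpicture}
\caption{Left: packing by rows. Right: packing by columns.}
\label{fig:two}
\end{figure}

\smallskip\noindent\emph{Rows.}
Cut $R$ horizontally through $q$. Give $p$ the part of the lower row to its
left or to its right, whichever is wider, and do the same for $q$ in the upper
row. With $\alpha=\max(a,1-a)$ and $\gamma=\max(c,1-c)$, the area is
\[ H=\alpha y+\gamma(1-y). \]

\noindent\emph{Columns.}
Cut $R$ vertically through $p$ and $q$ into columns of widths $a,b,c$, and
discard a narrowest one, of width $m$. Let $u$ and $v$ be the widths of the
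other two, from left to right. The left one has $p$ as a corner; give all of
it to $p$. The right one has $q$ on a vertical side; give $q$ the part above
or below it, whichever is taller. The area is
\[ V=u+v\max(y,1-y). \]

It suffices to show that $2H+V\geq 7/4$, for then $\max(H,V)\geq 7/12$.
Since a narrowest column was discarded, we have $u\geq a\geq 1-\alpha$ and
$v\geq c\geq 1-\gamma$, and also $2m\leq b+c\leq\alpha$ and
$2m\leq a+b\leq\gamma$. For fixed $a,b,c$, the quantity $2H+V$ is an affine
function of $y$ on $[0,\frac12]$ and on $[\frac12,1]$, so its minimum is
attained at $0$, $\frac12$, or $1$. As $\alpha,\gamma\geq\frac12$, its values
there are
\begin{align*}
y=0:&\qquad 2\gamma+1-m\ \geq\ 1+\tfrac32\gamma\ \geq\ \tfrac74,\\
y=\tfrac12:&\qquad (\alpha+u)+\tfrac12(\gamma+v)+\tfrac12\gamma
   \ \geq\ 1+\tfrac12+\tfrac14\ =\ \tfrac74,\\
y=1:&\qquad 2\alpha+1-m\ \geq\ 1+\tfrac32\alpha\ \geq\ \tfrac74. \qedhere
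\end{align*}
\end{proof}

The main theorem~\cite[Theorem~1]{BDT} follows by pairing the points from the
bottom and from the top until the pairs meet at a thin strip.

\begin{theorem} \label{thm:rect}
Any $n$ points in $[0,1]^2$ have an anchored rectangle packing of area at
least $\frac{7(n-1)}{12(n+1)}$ if $n$ is odd, and at least
$\frac{7n}{12(n+2)}$ if $n$ is even. Such a packing can be found in
$O(n\log n)$ time.
\end{theorem}

\begin{proof}
Put $k=\lfloor n/2\rfloor$; both bounds equal $\frac{7}{12}\cdot\frac{k}{k+1}$.
Sort the points $p_1,\ldots,p_n$ so that their heights satisfy
$y_1\leq\cdots\leq y_n$, and put $y_0=0$ and $y_{n+1}=y_{n+2}=1$. The $k+1$
differences $y_{2j+2}-y_{2j}$, $0\leq j\leq k$, add up to $1$. Fix $j$ for
which the difference is at most $\frac{1}{k+1}$.

Split the lowest $2j$ points into consecutive pairs $\{p_i,p_{i+1}\}$, and
assign each such pair to the strip $[0,1]\times[y_{i-1},y_{i+1}]$. Split the
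highest $2(k-j)$ points likewise, and assign each of these pairs
$\{p_i,p_{i+1}\}$ to $[0,1]\times[y_i,y_{i+2}]$. The strips are
interior-disjoint. They cover everything below height $y_{2j}$ and everything
above height $y_{n+1-2(k-j)}\leq y_{2j+2}$, so their total area is at least
$\frac{k}{k+1}$. Each strip has one of its two points on a horizontal side,
and Lemma~\ref{lem:two} covers at least $7/12$ of it. After sorting, the
construction takes linear time.
\end{proof}

\section{Lower Bound for Anchored Square Packings} \label{sec:sq}

We use the following fact, which also underlies Observations~1 and~2
of~\cite{BDT}.

\begin{observation} \label{obs:side}
A point on a side of length $\ell$ of an empty $\ell\times d$ rectangle anchors
a square of side $\min(\ell/2,d)$ in that rectangle.
\end{observation}

\begin{proof}
Extend the square toward the farther endpoint of that side.
\end{proof}

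The next lemma adapts the induction by which~\cite{BDT} obtains the
preliminary bound $1/8$. The gain comes from the familiar property of
A-series paper: half of a rectangle of aspect ratio $\sqrt2$ is similar to the
whole.

\begin{lemma} \label{lem:paper}
Let $Q$ be a set of $m\geq1$ points in a rectangle $R$ with side lengths $h$
and $w$, in either order. Then $Q$ has an anchored square packing in $R$ of
area at least $\min(h^2/4,\,w^2/8)$, and one can be found in $O(m\log m)$ time.
\end{lemma}

\begin{proof}
Shorten one side of $R$ so that $w=\sqrt2\,h$, keeping at least one point of
$Q$ in the rectangle and dropping those outside. This leaves the minimum
unchanged, and it now equals $h^2/4$. For rectangles of this shape we use
induction on the number of points.

Say the sides of length $w$ are horizontal. Bisect $R$ by a vertical line,
assigning points on the line to the left half. Each half is similar to $R$ and
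has half its area. If both halves receive points, then induction gives
$h^2/8$ in each. Otherwise, by symmetry, all points lie in the left half.
The part of $R$ to the right of a rightmost point is then empty and has width
at least $w/2\geq h/2$, so Observation~\ref{obs:side} gives a square of area
$h^2/4$.

For the running time we use the list-splitting technique of Callahan and
Kosaraju~\cite{CK95}. Keep the points in two cross-linked doubly linked lists,
sorted by $x$ and by $y$. If the smaller side of a cut has $t$ points, a scan
from both ends of one list finds them in $O(t+1)$ time. Label them with their
rectangle, unlink them, and postpone that subproblem. Continue with the larger
side until its recursion ends or at most $m/2$ points remain. One pass through
saved copies of the two lists now produces the sorted lists of all pending
subproblems. We have spent $O(m)$ time, and the subproblems are disjoint and
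have at most $m/2$ points each. The total is therefore $O(m\log m)$.
\end{proof}

\begin{theorem} \label{thm:sq}
Any $n\geq1$ points in $[0,1]^2$ have an anchored square packing of area at
least $1/6$. Such a packing can be found in $O(n\log n)$ time.
\end{theorem}

\begin{proof}
Scale to $U=[0,6]^2$, so that the goal is area $6$. A single point anchors a
square of side $3$, so let $n\geq2$. Divide $U$ into two rows of three
\emph{cells}, each of width $2$ and height $3$. Assign every point to one cell
containing it, and call a cell \emph{occupied} if it receives a point.
We apply the first of the following cases that holds.

\smallskip\noindent{\bf Case 1: some side of $U$ is at distance $d\geq5/4$
from $P$.}
Say it is the top side. A highest point anchors a square of side $\min(d,3)$
above it, which suffices if $d\geq3$. Otherwise apply Lemma~\ref{lem:paper} to
the other points in $[0,6]\times[0,6-d]$. The total area is at least
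\[
\min\left(d^2+\frac{(6-d)^2}{4},\ d^2+\frac92\right)
\geq\min\left(\frac{36}{5},\ \frac{25}{16}+\frac92\right)>6.
\]
From now on, each side of $U$ is at distance less than $5/4$ from some point.

\smallskip\noindent{\bf Case 2: in some row, only a corner cell is occupied.}
Say it is the upper-left cell, and let $p'$ be one of its points. Let $p''$ be
a point with abscissa greater than $19/4$. Let $q=(x,y)$ be a highest point
assigned to the four cells in $[2,6]\times[0,6]$. Then $y\leq3$, and $q$ lies
on the bottom side of the empty rectangle $E=[2,6]\times[y,6]$.
\begin{itemize} \itemsep 0pt
\item If $|x-4|\geq1/2$, then $q$ anchors a square of side $5/2$ in $E$, and
$25/4>6$.
\item If $7/2<x<4$, give $q$ the square $[x,x+2]\times[y,y+2]\subset E$. The
strip $[0,x]\times[0,6]$ contains $p'$, so Lemma~\ref{lem:paper}, applied to
its points other than $q$, brings the total to at least $4+x^2/4>6$.
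\item If $4\leq x<9/2$, give $q$ the square $[x-2,x]\times[y,y+2]\subset E$.
The strips $[0,x-2]\times[0,6]$ and $[x,6]\times[0,6]$ contain $p'$ and $p''$,
respectively, so in the same way the total is at least
$4+(x-2)^2/4+(6-x)^2/4\geq6$.
\end{itemize}

\noindent{\bf Case 3: neither of the above.}
We find area $3$ inside each row. Both rows have an occupied cell, since
Case~1 fails. If a row has at least two, then one of them is a corner cell.
Lemma~\ref{lem:paper} gives $\min(4/4,9/8)=1$ in that cell and
$\min(9/4,16/8)=2$ in the rest of the row.

Otherwise only the middle cell of the row is occupied. If it has at least two
points, take the first and the last in order of abscissa. By
Observation~\ref{obs:side} they anchor squares of side $3/2$ in the row, to
the left and to the right, respectively, of total area $9/2$. If it has just
one point, that point is within $5/4$ of the top or bottom side of $U$. It is
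then at least $7/4$ away from the line between the rows, and anchors a square
of area $49/16>3$ in its row.

\smallskip
The applicable case is identified in linear time, and Lemma~\ref{lem:paper} is
used at most four times, so the running time is $O(n\log n)$.
\end{proof}

\section{Conclusion} \label{sec:conclusion}

The upper bounds $2/3$ and $7/27$ of~\cite{BDT} remain unmatched. The proofs
above suggest two questions.

\begin{enumerate} \itemsep 1pt
\item The constant in Lemma~\ref{lem:two} is optimal~\cite{BDT}. Does a
weighted average of row and column packings give a better constant for strips
with three or more points?
\item Lemma~\ref{lem:paper} covers a fraction $1/(4\sqrt2)=0.176\ldots$ of a
rectangle of aspect ratio $\sqrt2$, and a single point at the center shows
that this is optimal. Can the same fraction always be covered in a square?
\end{enumerate}

\end{document}
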